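\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title[Uniformly $k$-convex boundary]{Topology of complete flat manifolds with uniformly $k$-convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to diffeomorphism, the complete immersed domains of $\R^m$ whose boundary is uniformly $k$-convex. They are exactly the parallelizable, locally finite handlebodies with handles of index at most $k-1$. We assume neither properness of the immersion nor any upper bound on the curvature of the boundary. For $k=2$ it follows that the boundary is a connected sum of standard spheres along a locally finite graph. This is a non-compact counterpart of the Huisken--Sinestrari classification. The main step is to approximate every Lipschitz function, with bounded error, by a strictly $k$-plurisuperharmonic one.
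\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected Riemannian $m$-manifold with non-empty smooth boundary. Let $\lambda_1\leq\dots\leq\lambda_{m-1}$ be the principal curvatures of $\p X$, with the sign that makes them positive for a Euclidean ball. For $1\leq k\leq m-1$, put
\[\Lambda_k:=\lambda_1+\dots+\lambda_k .\]
The boundary is \emph{$k$-convex} if $\Lambda_k>0$, and \emph{uniformly $k$-convex} if $\inf\Lambda_k>0$. We call $X$ \emph{complete} if its path metric is complete. An \emph{immersed domain} is such a manifold with the metric induced by an immersion $X\to\R^m$.

The compact case is well understood. Sha \cite{Sha1} and Wu \cite{Wu} proved by Morse theory that a compact manifold with non-negative sectional curvature and $k$-convex boundary has the homotopy type of a complex of dimension at most $k-1$. Conversely, Lawson--Michelsohn \cite{LM} (for $k=m-1$) and Sha \cite{Sha2} showed that $k$-convexity survives the attachment of handles of index at most $k-1$. Huisken and Sinestrari \cite{HS} used mean curvature flow with surgery to prove that a closed $2$-convex hypersurface of $\R^{n+1}$, $n\geq3$, is diffeomorphic to $\mathbb S^n$ or to a connected sum of copies of $\mathbb S^{n-1}\times\mathbb S^1$. For further flows with surgery, also in the compact case, see \cite{BH, HK, Sz}.

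Unbounded domains with uniformly mean convex boundary are the subject of several conjectures of Gromov \cite[Section 3]{Gr}. We are concerned with the following topological question.

\vspace{2mm}

\emph{Which manifolds occur as complete immersed domains with uniformly $k$-convex boundary?}

\vspace{2mm}

The $k$-convexity of the interior of an embedded domain was studied by Harvey--Lawson \cite{HL} and, for unbounded domains, by Alarc\'on, Drinovec Drnov\v sek, Forstneri\v c and L\'opez \cite{ADFL}. But the interior of a non-compact $X$ says little about $X$ or $\p X$. For instance, all the manifolds $\R^j\times D^{m-j}$ have the same interior. There is also an analytic difficulty. The immersion may be non-proper, as for the universal cover of a compact handlebody, and at the same time the curvature of $\p X$ may grow arbitrarily fast. Then there is no obvious proper function on $X$ with controlled Hessian. To our knowledge, the question has remained open even for $k=2$.

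The answer involves \emph{locally finite $q$-handlebodies}. Such a manifold is obtained from a disjoint union of closed balls by attaching a locally finite family of disjoint $1$-handles, then a locally finite family of disjoint $2$-handles, and so on up to index $q$ (see Definition \ref{handlebody}).

\begin{rem}
{\bf (a)} A locally finite $1$-handlebody is a thickening of a locally finite graph. Its boundary is a \emph{connected sum of spheres along the graph}, with one standard sphere for each vertex and one standard neck for each edge.

\noindent{\bf (b)} The half-space is a thickening of a ray, and $\R\times D^{m-1}$ is a thickening of a line.

\noindent{\bf (c)} A locally finite $q$-handlebody has no compactly supported cohomology in degrees above $q$. So $\R^k\times D^{m-k}$ is not a locally finite $(k-1)$-handlebody.
\end{rem}

\begin{theorem}\label{A}
Let $1\leq k\leq m-1$. A complete flat $m$-manifold with uniformly $k$-convex boundary is diffeomorphic to a locally finite $(k-1)$-handlebody.
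\end{theorem}

For immersed domains, the only other restriction is on the tangent bundle.

\begin{theorem}\label{B}
Let $1\leq k\leq m-1$. A connected $m$-manifold is diffeomorphic to a complete immersed domain with uniformly $k$-convex boundary if and only if it is a parallelizable, locally finite $(k-1)$-handlebody.
\end{theorem}

\begin{corollary}\label{two}
Let $n\geq2$. An $n$-manifold $M$ is the boundary of a complete immersed domain of $\R^{n+1}$ with $\lambda_1+\lambda_2\geq1$ if and only if it is diffeomorphic to an orientable connected sum of spheres along a connected, locally finite graph. If such an $M$ is contractible, then it is diffeomorphic to $\R^n$.
\end{corollary}

Corollary \ref{two} applies in particular to every connected, properly embedded hypersurface with $\lambda_1+\lambda_2\geq1$. Thus neither the Whitehead manifold nor an exotic $\R^4$ occurs. For $k\geq3$, uniformity cannot be dropped from Theorem \ref{A} (see Remark \ref{sharp}).

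We point out two limits of these results. The proof uses flatness, so it does not cover the non-negatively curved setting of \cite{Sha1, Wu}. Also, completeness is imposed on the domain, and we make no claim about complete hypersurfaces which bound no complete domain.

\subsection{Approximation of Lipschitz functions}
For a function $u$, put
\[\T u:=\max_P\,\tr_PD^2u,\]
where $P$ runs over the $k$-planes of the tangent space. Thus $\T u$ is the sum of the $k$ largest eigenvalues of the Hessian. In the language of \cite{HL}, $\T u<0$ means that $-u$ is strictly $k$-plurisubharmonic. Theorem \ref{A} follows by Morse theory from the next statement.

\begin{theorem}\label{C}
There is a constant $C=C(m)$ with the following property. Let $X$ be a complete flat $m$-manifold with $\Lambda_k\geq1$, and let $\varphi:X\to\R$ be $1$-Lipschitz for the path metric. Then there is a smooth function $u$ on $\Int X$ with
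\[|u-\varphi|\leq C\qquad\text{and}\qquad \T u<0 .\]
\end{theorem}

\subsection{Idea of the proof for Theorem \ref{C}}
Let $d$ be the distance to $\p X$. Where $d$ is of order $\delta$, we can mollify $\varphi$ only at scale $\delta$, which gives $\T u\lesssim\delta^{-1}$. The hypothesis $\Lambda_k\geq 1$ lets us correct this at the cost of changing $u$ by an amount of order one. But there are infinitely many dyadic scales, so this is not enough. We need to gain a power of $\delta$.

The gain comes from an induction on the dimension of the slices of $X$ by affine subspaces. Take a point $x_0$ near the boundary, and let $e$ be the direction to a nearest boundary point. The inductive hypothesis gives an approximation of $\varphi$ on the slice orthogonal to $e$. We extend it to be constant along $e$. This creates an error only on those $k$-planes which are tilted towards $e$, and on such planes the Hessian of $\log d$ has strictly negative trace. Hence a large multiple of $\log d$ absorbs the error, as long as the direction to the boundary stays close to $e$. We detect a change of this direction by comparing $d$ with its translate along $e$. The constants grow only polynomially at each step, and this yields the required power.

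\vspace{2mm}

The rest of the article is arranged in this way.
\begin{itemize}
\item Section 2 collects the facts about handlebodies that we need.
\item Section 3 studies the distance to the boundary in a slice.
\item Section 4 contains the induction.
\item In Section 5 we prove Theorems \ref{C} and \ref{A}.
\item In Section 6 we prove Theorem \ref{B} and Corollary \ref{two}.
\end{itemize}

\section{Locally finite handlebodies}

Throughout, corners are rounded without further mention.

\subsection{Layers of handles}
\begin{definition}\label{handlebody}
To attach a \emph{layer of index $j$} to an $m$-manifold $Y$ is to attach handles $D^j\times D^{m-j}$ along a locally finite family of disjoint embeddings $\mathbb S^{j-1}\times D^{m-j}\to\p Y$. For $j=0$ this means adding disjoint balls. A \emph{locally finite $q$-handlebody} is a manifold $X$ with a filtration
\[\emptyset=X_{-1}\subset X_0\subset\dots\subset X_q=X,\]
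where $X_j$ is obtained from $X_{j-1}$ by attaching a (possibly empty) layer of index $j$.
\end{definition}

\begin{lemma}\label{reorder}
Let $q<m$. A manifold built from finitely many layers of index at most $q$, attached in any order, is a locally finite $q$-handlebody.
\end{lemma}

\begin{proof}
Suppose that a layer of index $i$ directly follows a layer of index $j\geq i$. The attaching spheres $\mathbb S^{i-1}$ and the belt spheres $\mathbb S^{m-j-1}$ form locally finite families in an $(m-1)$-manifold, and $(i-1)+(m-j-1)<m-1$. So a small isotopy makes the two families disjoint. Shrink the attaching regions, and push them radially off each $j$-handle by an isotopy supported near that handle. These supports are disjoint and locally finite. The two layers can now be exchanged, or merged if $i=j$. Finitely many such moves put the layers in order.
\end{proof}

\subsection{Morse functions}
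We call a smooth function $\rho$ on a manifold with boundary \emph{Morse} if it has no critical point on the boundary, and both $\rho$ and its restriction to the boundary have only non-degenerate critical points. A point is \emph{essential} if it is an interior critical point, or a critical point of the restriction at which $\nabla\rho$ points inward. In the second case, its index is the index for the restriction.

We recall how a compact sublevel set changes (see \cite{Lau} and \cite[Section 2]{BNR}). At an essential point of index $j$, it gains a handle of index $j$. At the other critical points of the restriction, its diffeomorphism type does not change. The diffeomorphisms involved are the identity outside an arbitrarily small neighbourhood of the region between the two levels.

\begin{lemma}\label{morse}
Let $\rho$ be a Morse function on $X$ whose essential points have index at most $q<m$. Let $c$ be a regular value of $\rho$ and of $\rho|_{\p X}$. If all components of $\{\rho\leq c\}$ and of $\{\rho\geq c\}$ are compact, then $X$ is a locally finite $q$-handlebody.
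\end{lemma}

\begin{proof}
Both sets are closed submanifolds with corners, so their components form locally finite families. Each component of $\{\rho\leq c\}$ is a compact handlebody with handles of index at most $q$. Adding a component $Q$ of $\{\rho\geq c\}$ to $\{\rho\leq c\}$ amounts to attaching finitely many handles of index at most $q$ near $Q$. Different components $Q$ have disjoint neighbourhoods. Order the handles of each component by index. Then $X$ is built from $2(q+1)$ layers, and Lemma \ref{reorder} applies.
\end{proof}

\section{Semiconcave functions and distance in a slice}

\subsection{Semiconcave functions}
Let $G$ be a flat manifold without boundary, of dimension at least $k$. We write $D^2u\leq M$ if $u-M|x|^2/2$ is concave in flat charts. A locally semiconcave function is twice differentiable almost everywhere, and the singular part of its distributional Hessian is negative semidefinite. For such a function, $\T u\leq a$ is understood almost everywhere. Equivalently, in each flat chart, $\tr_PD^2u\leq a$ holds in the sense of distributions for every constant $k$-plane $P$. We have $\T(u_1+u_2)\leq\T u_1+\T u_2$. The inequality $\T u\leq a$ passes to finite minima, since at almost every point the Hessian of $\min\{u_1,u_2\}$ is that of $u_1$ or of $u_2$.

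The next two lemmas are standard in nature, and the second is Richberg's smoothing argument \cite{Ri}. We prove them in Appendix A.

\begin{lemma}\label{glue}
Let $g$ be continuous on $G$ and let $B,M,r,\eps>0$. Let $u_i$ be functions on open sets $\Omega_i\subset G$ such that
\begin{itemize}
\item[(a)] $u_i\geq g$, $D^2u_i\leq M$ and $\T u_i\leq\eps$ on $\Omega_i$;
\item[(b)] each $x\in G$ lies in some $\Omega_i$ with $u_i(x)\leq g(x)+B$;
\item[(c)] every Euclidean ball in $G$ of radius at most $r$ which meets $\{u_i\leq g+2B\}$ is contained in $\Omega_i$.
\end{itemize}
Then $u(x):=\inf\{u_i(x)\mid x\in\Omega_i\}$ satisfies $g\leq u\leq g+B$, $D^2u\leq M$ and $\T u\leq\eps$.
\end{lemma}

\begin{lemma}\label{smooth}
If $u$ is locally semiconcave on $G$ and $\T u\leq-1$, then there is a smooth function $\tilde u$ on $G$ with $|\tilde u-u|\leq1$ and $\T\tilde u\leq-1/2$.
\end{lemma}

\subsection{Slices}
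In the rest of this section and in Section 4, $f:X\to\R^m$ is a complete immersed domain with $\Lambda_k\geq\sigma>0$. For $x\in \Int X$ and $z\in\R^m$, we write $x+z$ for the endpoint of the lift, starting at $x$, of the segment from $f(x)$ to $f(x)+z$, whenever this lift exists. By completeness, the lift of a ray continues forever or until it meets $\p X$.

\begin{definition}
Let $V\subset\R^m$ be an affine subspace. The \emph{slice} $U_V:=\Int X\cap f^{-1}(V)$ is a flat manifold, possibly disconnected. For $x\in U_V$, let $d_V(x)\in(0,\infty]$ be the largest $r$ such that $x+z$ exists and lies in $\Int X$ for all $z$ parallel to $V$ with $|z|<r$. For $r\leq d_V(x)$ these points form a Euclidean ball $B_V(x,r)\subset U_V$.
\end{definition}

For $z$ parallel to $V$ with $|z|<d_V(x)$, we have
\begin{equation}\label{lip}
d_V(x+z)\geq d_V(x)-|z| .
\end{equation}
So on each component of $U_V$, the function $d_V$ is either identically infinite or $1$-Lipschitz along paths. If $W\subset V$, then $d_W\geq d_V$ on $U_W$. For $V=\R^m$ we have $d_V=\dist(\cdot,\p X)$.

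Write $d=d_V$, and let $d(x)<\infty$. There is a unit vector $e$ parallel to $V$ with $q:=x+d(x)e\in\p X$. We call $e$ a \emph{nearest direction} at $x$. The map $f$ embeds a neighbourhood of the segment $[x,q]$, and we identify this neighbourhood with its image. Let $y\in U_V$ be close to $x$. Let $q'\in V$ be close to $q$ and lie on $\p X$ or on its outer side. Then the segment from $y$ to $q'$ meets $\p X$, and therefore
\begin{equation}\label{support}
d(y)\leq|q'-y| .
\end{equation}
Taking $q'=q$, we see that $|q-\cdot\,|$ touches $d$ from above at $x$. Hence $d$ is locally semiconcave where it is finite, and almost everywhere
\begin{equation}\label{basic}
\nabla d=-e,\qquad D^2d\leq 1/d .
\end{equation}

\subsection{The trace inequality}
For a $k$-plane $P$, let $Pe$ denote the orthogonal projection of $e$ onto $P$. We will use the following observation twice. Let $H$ be a symmetric form on a Euclidean space of dimension at least $k+1$, and let $e$ be a unit vector with $H(e,\cdot)=0$. Put $s=|Pe|^2$. Then $P$ is spanned by a $(k-1)$-plane $P_0\subset e^\perp$ and a vector $\sqrt s\,e+\sqrt{1-s}\,\xi$, where $\xi$ is a unit vector orthogonal to $e$ and to $P_0$. With $P_1=P_0\oplus\R\xi\subset e^\perp$, we get
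\begin{equation}\label{tilt}
\tr_PH=s\,\tr_{P_0}H+(1-s)\,\tr_{P_1}H .
\end{equation}

\begin{lemma}\label{trace}
Let $\dim V\geq k+1$ and $d=d_V$. On the set where $d$ is finite, we have $d\leq k/\sigma$. At almost every point of this set, and for every $k$-plane $P$ parallel to $V$,
\begin{equation}\label{traceineq}
\tr_PD^2d\leq\Big(1-\frac1k\Big)\frac{s}{d}-\sigma(1-s),\qquad s=|P\nabla d|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $x$, $e$ and $q$ be as above. By \eqref{support} with $y=x$, the part of the open ball of radius $d(x)$ about $x$ in $V$ which is close to $q$ lies on the inner side of $\p X$.

We first show that $\p X$ is transverse to $V$ at $q$. Suppose that $V$ is tangent to $\p X$. The second fundamental form of $\p X$ has positive trace on $k$-planes, so it is positive on some $z$ parallel to $V$. After perturbing $z$ and changing its sign, we have $\langle z,e\rangle<0$. For small $t>0$, the point $q+tz$ is then inside the ball and outside $X$, a contradiction.

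Thus $S=\p X\cap V$ is a smooth hypersurface of $V$ near $q$, with outer normal $e$ at $q$. Its second fundamental form $A$ at $q$ is the restriction of that of $\p X$, divided by $\langle\nu,e\rangle\in(0,1]$, where $\nu$ is the outer normal of $\p X$. Since $S$ lies outside the ball, the eigenvalues $\kappa_1\leq\kappa_2\leq\cdots$ of $A$ satisfy
\[\kappa_1+\dots+\kappa_k\geq\sigma,\qquad \kappa_i\leq1/d .\]
It follows that $d\leq k/\sigma$ and $\kappa_1+\dots+\kappa_{k-1}\geq-1/d$.

Now assume that $d$ is twice differentiable at $x$, with Hessian $H$. Let $z=\xi+ae$ be parallel to $V$, with $\xi\perp e$, and let $c\in\R$. Apply \eqref{support} to $y=x+tz$ and to a curve
\[q'=q+ct\xi-\tfrac12c^2t^2A(\xi,\xi)\,e+o(t^2)\]
in $S$. The terms of second order in $t$ give
\begin{equation}\label{family}
H(z,z)\leq\frac{(1-c)^2}{d}|\xi|^2-c^2A(\xi,\xi).
\end{equation}
As $d$ is affine on $[x,q]$, we have $H(e,e)=0$. So equality holds in \eqref{family} for $z=e$, which forces $H(e,\cdot)=0$. Let $P_0$ and $P_1$ be as in \eqref{tilt}. The choice $c=1$ gives $\tr_{P_1}H\leq-\sigma$. The choice $c=1-1/k$ gives
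\[\tr_{P_0}H\leq\frac{(k-1)(1-c)^2+c^2}{d}=\Big(1-\frac1k\Big)\frac1d .\]
Now \eqref{traceineq} follows from \eqref{tilt}.
\end{proof}

\begin{corollary}\label{compose}
In the situation of Lemma \ref{trace}, let $\chi$ be a non-decreasing $C^2$ function. Then $\chi(d)$ is locally semiconcave, and almost everywhere
\[\tr_PD^2\chi(d)\leq\Big(\chi''+\Big(1-\frac1k\Big)\frac{\chi'}{d}\Big)s-\sigma\chi'\,(1-s).\]
In particular,
\begin{equation}\label{log}
\tr_PD^2\log d\leq-\frac{|P\nabla d|^2}{k\,d^2}.
\end{equation}
\end{corollary}

\begin{rem}
The inequality $\T\log d\leq0$ near the boundary is due to Harvey and Lawson \cite[Proposition 3.15]{HL}. We need the strict term in \eqref{log}. In Section 5 we also use a small power of $d$, an idea which goes back to Diederich and Forn\ae ss \cite{DF} in the pseudoconvex case.
\end{rem}

\section{Approximation at a fixed scale}

\begin{proposition}\label{fixed}
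For $k\leq j\leq m$ there is an exponent $p=p(k,j)>0$ with the following property. Let $X$ be a complete immersed domain with uniformly $k$-convex boundary, $\varphi$ a $1$-Lipschitz function on $X$, $V$ an affine subspace of dimension $j$, and $0<\eps\leq1/2$. Then there is a function $u$ on $G:=\{x\in U_V\mid d_V(x)>1\}$ with
\[|u-\varphi|\leq\eps^{-p},\qquad D^2u\leq\eps^{-p},\qquad\T u\leq\eps .\]
\end{proposition}

Note that $p$ does not depend on $\sigma$.

\begin{proof}
We argue by induction on $j$. A positive number is called \emph{polynomial} if it is at most $\eps^{-p}$ for some $p=p(k,j)$. Write $d=d_V$. We will choose polynomial numbers $B\geq4k/\eps$ and $K$, and set $N=5B$ and
\[g=\varphi+K\psi,\qquad
\psi=\begin{cases}-\min\{d,N\}^{-k}&\text{if }j=k,\\ \log\min\{d,N\}&\text{if }j>k.\end{cases}\]
Then $|g-\varphi|$ has a polynomial bound on $G$. So it suffices to find a family as in Lemma \ref{glue} with $M$ polynomial.

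If $j=k$, then $\T$ is the Laplacian, and \eqref{basic} gives
\begin{equation}\label{lap}
\T(-d^{-k})\leq k^2d^{-k-2}-k(k+1)d^{-k-2}=-k\,d^{-k-2}.
\end{equation}
By \eqref{basic}, \eqref{log} and \eqref{lap}, we have $\T\psi\leq0$ and $D^2\psi\leq k$ on $G$ in both cases.

\vspace{2mm}

\noindent\textbf{Step 1}: Points with $d\geq N$.

For such a point $x_0$, define on $B_V(x_0,4B)\subset G$
\[u_{x_0}(x)=\varphi(x_0)+\sqrt{B^2+4|x-x_0|^2}+K\psi(x).\]
Then $u_{x_0}-g\geq|x-x_0|$, and $u_{x_0}-g=B$ at $x_0$. The square root has Hessian at most $4/B$. Hence $\T u_{x_0}\leq4k/B\leq\eps$ and $D^2u_{x_0}\leq1+kK$. These functions satisfy (a) and (c) of Lemma \ref{glue}, and they give (b) wherever $d\geq N$.

\vspace{2mm}

\noindent\textbf{Step 2}: Points with $d<N$, when $j=k$.

Mollifying $\varphi$ in $U_V$ at radius $1/2$ gives a function $\varphi_1$ on $G$ with $|\varphi_1-\varphi|\leq1/2$ and $D^2\varphi_1\leq C_k$. Put $B=4k/\eps$ and $K=(C_k+6B)(2N)^{k+2}$. We use the single function
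\[u_0=\varphi_1+\tfrac12-Kd^{-k}\qquad\text{on }\{1<d<2N\}.\]
It satisfies $D^2u_0\leq C_k+kK$, and $\T u_0\leq0$ by \eqref{lap}. Moreover $u_0\geq g$ everywhere, $u_0\leq g+1$ where $d\leq N$, and $u_0-g\geq KN^{-k}/3>2B$ where $d\geq3N/2$. Together with Step 1, this settles the case $j=k$.

\vspace{2mm}

\noindent\textbf{Step 3}: Points with $d<N$, when $j>k$.

Let $W$ be any affine hyperplane of $V$. Apply the inductive hypothesis, with $\eps/4$ in place of $\eps$, to $X$, $\varphi$ and $W$ dilated by the factor $2$. Scaling back, we obtain a function $u_W$ on $\{d_W>1/2\}\subset U_W$ with
\begin{equation}\label{ind}
|u_W-\varphi|\leq B/4,\qquad D^2u_W\leq B,\qquad \T u_W\leq\eps/2 .
\end{equation}
Here $B\geq4k/\eps$ is polynomial and independent of $W$. This fixes $B$ and $N$. Put
\[B_1=(k+128)B,\qquad\eta=\frac{\eps}{48NB_1},\qquad K_1=\frac{4B}{\eta}+18kN^2B_1,\qquad K=4kK_1 .\]

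Let $1<d(x_0)<N$, and let $e$ be a nearest direction at $x_0$. For $x\in G$ with $d(x)<\infty$, define
\[\ell(x)=\langle f(x)-f(x_0),e\rangle,\qquad w(x)=\log d\big(x+\tfrac12e\big)-\log\big(d(x)-\tfrac12\big).\]
By \eqref{lip} we have $w\geq0$. By the choice of $e$ we have $w(x_0)=0$. Let
\[\Omega_{x_0}=\{x\in G\mid d<2N,\ |\ell|<\tfrac14,\ w<\eta\},\]
and let $W$ be the hyperplane of $V$ through $f(x_0)$ orthogonal to $e$. For $x\in\Omega_{x_0}$, the point $\pi(x):=x-\ell(x)e$ lies in $U_W$, and $d_W(\pi(x))\geq d(\pi(x))>3/4$. So we may define on $\Omega_{x_0}$
\begin{equation}\label{barrier}
u_{x_0}=u_W\circ\pi+\tfrac12B+64B\,\ell^2+K_1w+K\log d .
\end{equation}

The difference $u_{x_0}-g$ is a sum of four non-negative terms:
\[u_{x_0}-g=\big(u_W\circ\pi+\tfrac12B-\varphi\big)+64B\,\ell^2+K_1w+K\max\{\log(d/N),0\}.\]
Indeed, the first term lies in $[0,B]$, because $|u_W\circ\pi-\varphi|\leq B/4+1/4$. The other three vanish at $x_0$. Hence $u_{x_0}\geq g$ and $u_{x_0}(x_0)\leq g(x_0)+B$. At a point where $u_{x_0}\leq g+2B$, we have
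\[\ell^2\leq1/32,\qquad w\leq\eta/2,\qquad d\leq3N/2 .\]
Along paths in $G$, the functions $\ell$ and $d$ are $1$-Lipschitz and $w$ is $4$-Lipschitz. So condition (c) holds with $r=\eta/32$. It remains to bound the Hessian of $u_{x_0}$.

\vspace{2mm}

\noindent\textbf{Step 4}: The nearest direction is almost constant.

Let $x\in\Omega_{x_0}$ and $d'=d(x+\frac12e)$, so that $\frac12<d'\leq2N+\frac12$. Let $e'$ be a nearest direction at $x+\frac12e$. We claim that
\begin{equation}\label{angle}
|e-e'|^2\leq12N\eta .
\end{equation}
First, $|\frac12e+d'e'|\geq d(x)$. Otherwise the segment of length $d'$ from $x+\frac12e$ in the direction $e'$ would lie in the convex ball $B_V(x,d(x))$, and so could not end on $\p X$. Second, $w(x)<\eta$ gives $d(x)\geq\frac12+(1-\eta)d'$. Squaring, we obtain
\[\tfrac14+d'^2+d'\langle e,e'\rangle\geq\big(d'+\tfrac12\big)^2-\eta d'(2d'+1).\]
Thus $1-\langle e,e'\rangle\leq\eta(2d'+1)\leq6N\eta$, which is \eqref{angle}.

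\vspace{2mm}

\noindent\textbf{Step 5}: The Hessian of $u_{x_0}$.

Put $\chi(t)=K\log t-K_1\log(t-\frac12)$, and regroup \eqref{barrier} as
\[u_{x_0}=\big[u_W\circ\pi+\tfrac12B+64B\ell^2\big]+K_1\log d\big(\cdot+\tfrac12e\big)+\chi(d).\]
We estimate the three summands at almost every point of $\Omega_{x_0}$, for an arbitrary $k$-plane $P$ parallel to $V$.

In flat charts, $\pi$ is the orthogonal projection along $e$. By \eqref{tilt} and \eqref{ind}, the Hessian of the first summand has trace on $P$ at most
\[kB|Pe|^2+\tfrac12\eps+128B|Pe|^2=\tfrac12\eps+B_1|Pe|^2 .\]
By \eqref{log} and $d'\leq3N$, the second summand contributes at most
\[-\frac{K_1}{9kN^2}|Pe'|^2\leq-2B_1|Pe'|^2 .\]
For $t>1$ we have $t-\frac12\geq t/2$, and therefore
\[\chi'\geq\frac{K-2K_1}{t}\geq0,\qquad\chi''+\Big(1-\frac1k\Big)\frac{\chi'}{t}\leq\frac{4K_1-K/k}{t^2}=0 .\]
By Corollary \ref{compose}, the third summand contributes at most $0$. Finally, \eqref{angle} gives $|Pe|^2\leq2|Pe'|^2+24N\eta$. Adding up,
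\[\tr_PD^2u_{x_0}\leq\tfrac12\eps+24NB_1\eta=\eps .\]
All three summands are semiconcave, and \eqref{basic} gives the polynomial bound $D^2u_{x_0}\leq129B+8K_1+K$.

The functions of Steps 1 and 3 therefore satisfy the hypotheses of Lemma \ref{glue} with $M$ polynomial. This completes the induction.
\end{proof}

\section{Proofs of Theorem \ref{C} and Theorem \ref{A}}

\subsection{Patching the scales}
\begin{proof}[Proof of Theorem \ref{C}]
Let $d=\dist(\cdot,\p X)$. The developing map makes the universal cover $\tilde X$ a complete immersed domain. So Lemma \ref{trace} and Corollary \ref{compose} apply to $d$, with $\sigma=1$. In particular $d\leq k$. Put $\alpha=1/(2k)$ and $c_0=\alpha^2/k$. Corollary \ref{compose} gives
\[\tr_PD^2(d^\alpha)\leq-\alpha^2d^{\alpha-2}s-\alpha d^{\alpha-1}(1-s),\]
and hence
\begin{equation}\label{power}
\T(d^\alpha)\leq-c_0\,d^{\alpha-1}.
\end{equation}

Let $p=p(k,m)$ and $\theta=\min\{1/(p+1),\alpha/2\}$. For $\delta\in\{1,\frac12,\frac14,\dots\}$, apply Proposition \ref{fixed} to $\tilde X$ and the lift of $\varphi$, both dilated by $1/\delta$, with $V=\R^m$ and $\eps=\delta^\theta/2$. Take the infimum of the translates of the resulting function under the deck group. By Lemma \ref{glue}, with all $\Omega_i=G$, it obeys the same bounds. Scaling back, we obtain a semiconcave function $u_\delta$ on $\{d>\delta\}\subset X$ with
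\[|u_\delta-\varphi|\leq2^p\delta^{1-p\theta}\leq2^p\delta^\theta,\qquad\T u_\delta\leq\delta^{\theta-1}.\]

Let $h(t)=at^{-\theta}+t^{\alpha-\theta}$. Choose first $a>0$, and then $L>2k+2$, so large that
\begin{equation}\label{edges}
h(1)>h(2)+2,\qquad h(L)>h(L/2)+2 .
\end{equation}
Put $E=\max\{2^p,2L/c_0\}$, and define
\[v_\delta=u_\delta+E\big(a\delta^\theta+\delta^{\theta-\alpha}d^\alpha\big)\qquad\text{on }Y_\delta:=\{\delta<d<L\delta\}.\]
By \eqref{power},
\[\T v_\delta\leq\delta^{\theta-1}\big(1-Ec_0L^{\alpha-1}\big)\leq-1 .\]
Since $\delta<d$ on $Y_\delta$, we also have
\begin{equation}\label{profile}
\big|v_\delta-\varphi-Ed^\theta h(d/\delta)\big|\leq Ed^\theta .
\end{equation}

The sets $Y_\delta$ form a locally finite cover of $\Int X$. Let $u(x)$ be the minimum of $v_\delta(x)$ over those $\delta$ with $x\in Y_\delta$. Near a point where $d=\delta$, the function $v_{\delta/2}$ is defined, and it is smaller than $v_\delta$ by \eqref{edges} and \eqref{profile}. At a point where $d=L\delta$, we have $\delta\leq k/L<1/2$. Near such a point $v_{2\delta}$ is defined, and it is smaller than $v_\delta$ for the same reason. Hence, near every point, $u$ is the minimum of finitely many $v_\delta$ which are defined on a whole neighbourhood of that point.

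It follows that $u$ is locally semiconcave and $\T u\leq-1$. By \eqref{profile},
\[|u-\varphi|\leq Ek^\theta\big(1+\max_{[1,L]}h\big).\]
This bound depends only on $k$ and $m$, and $k<m$. We conclude by Lemma \ref{smooth}.
\end{proof}

\subsection{The handle decomposition}
\begin{proof}[Proof of Theorem \ref{A}]
After scaling, $\Lambda_k\geq1$. Push $\p X$ inward along its normals by a positive function which is small in the strong $C^2$ topology. This gives a closed subset $X'\subset X$ which lies in $\Int X$, is diffeomorphic to $X$, and has $k$-convex boundary.

Let $C$ be the constant of Theorem \ref{C}, and put $C'=C+1$ and $R=4C'$. Let $r$ be the distance in $X$ from a base point. Since $X$ is complete, $r$ is proper. Consider the $1$-Lipschitz function
\[\varphi(x)=\min_{i\in\mathbb Z}|r(x)-2Ri| .\]
Apply Theorem \ref{C} to $-\varphi$, change the sign, and perturb slightly in the strong $C^2$ topology. We obtain a Morse function $\rho$ on $X'$ with $|\rho-\varphi|\leq C'$, whose Hessian has positive trace on every $k$-plane.

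An interior critical point of $\rho$ therefore has index at most $k-1$. At an essential boundary point, the Hessian of $\rho|_{\p X'}$ equals $D^2\rho+|\nabla\rho|A$, where $A$ is the second fundamental form of $\p X'$. This form also has positive trace on every $k$-plane, so again the index is at most $k-1$.

Choose $c\in(C',3C')$ regular for $\rho$ and for $\rho|_{\p X'}$. The set $\{\rho\leq c\}$ has no point where $r$ is an odd multiple of $R$. The set $\{\rho\geq c\}$ has no point where $r$ is an even multiple of $R$. So $r$ is bounded on each component of either set, and these components are compact. By Lemma \ref{morse}, $X'$ is a locally finite $(k-1)$-handlebody.
\end{proof}

\begin{remark}\label{sharp}
Let $k\geq3$ and $\beta(y)=(1+|y|^2)^{-1/4}$ on $\R^k$. Then
\[\Delta\beta=-\tfrac12(1+|y|^2)^{-9/4}\big(k+(k-\tfrac52)|y|^2\big)\leq-c\,|D^2\beta|\]
for some $c>0$. Hence, for small $t>0$, the closed domain $\{(y,z)\in\R^k\times\R^{m-k}\mid|z|\leq t\beta(y)\}$ has $k$-convex boundary. It is diffeomorphic to $\R^k\times D^{m-k}$, so the conclusion of Theorem \ref{A} fails for it.
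\end{remark}

\section{Proof of Theorem \ref{B}}

\subsection{Thin handles}
The next lemma is the construction of \cite{LM, Sha2}, with the lower bound $1$ in place of $0$. We prove it with the bending curve of Gromov and Lawson \cite{GL}.

\begin{lemma}\label{thin}
Let $Y$ be a closed smooth domain in a flat $m$-manifold, with $\Lambda_k>1$. Let $Y'$ be a domain obtained by attaching to $Y$ an embedded handle of index $j\leq k-1$. Then an ambient isotopy, supported in an arbitrarily small neighbourhood of the handle, carries $Y'$ to a domain with $\Lambda_k>1$.
\end{lemma}

\begin{proof}
For $j=0$, shrink the handle to a small round ball. Let $j\geq1$, let $D$ be the core disc, and let $t$ be the signed distance from $\p Y$, positive outside $Y$. After an isotopy, $D$ consists of segments normal to $\p Y$ near $\p D$. Choose tubular coordinates $(y,z)\in D\times\R^{m-j}$ in which $t$ depends only on $y$ near $\p D$, and in which the fields $\p_{z_i}$ form an orthonormal normal frame along $D$. Put $r=|z|$. Then
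\[|\nabla r|=1+O(r),\qquad\langle\nabla r,\nabla t\rangle=O(r),\qquad D^2r=r^{-1}\Pi+O(1),\]
where $\Pi=\sum dz_i^2-dr^2$. Up to $O(r)$, the form $\Pi$ is an orthogonal projection of rank $m-j-1$ which annihilates $\nabla r$ and $\nabla t$.

Let $\gamma$ be a curve in the $(r,t)$-plane with arclength $s$ and tangent $(-\cos\vartheta,\sin\vartheta)$, where $0\leq\vartheta\leq\pi/2$ and $\vartheta'\geq0$. The hypersurface $\{(r,t)\in\gamma\}$ has second fundamental form
\[(1+O(r))\big(\cos\vartheta\,D^2t+\sin\vartheta\,D^2r-\vartheta'\,ds^2\big).\]
On a $k$-plane tangent to it, $\Pi$ has trace at least $k-j-O(r)\geq1-O(r)$. Such a plane lies within $O(\sin\vartheta+r)$ of a plane tangent to a level set of $t$. Choose $\eta>0$ with $\Lambda_k>1+4\eta$ along $\p D$. Then there are $C_1$ and $r_0<1/(4C_1)$ such that, for $r,t\leq r_0$, the hypersurface has $\Lambda_k>1$ whenever
\[\tfrac32\vartheta'\leq\eta+\big(r^{-1}-C_1\big)\sin\vartheta .\]
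For this it suffices that
\begin{equation}\label{bend}
\vartheta'\leq\frac\eta2+\frac{\sin\vartheta}{2r}.
\end{equation}

Start at $(r_0,0)$ with $\vartheta=0$, and bend with $\vartheta'\leq\eta/4$ to a very small angle $\vartheta_0>0$. Continue straight until $r=r_1$, where $r_1>0$ is as small as we wish. Then follow $\vartheta'=\sin\vartheta/(2r)$. Along this arc $\sqrt r\sin\vartheta$ is constant. So $\vartheta$ reaches $\pi/2$ at $r_2=r_1\sin^2\vartheta_0>0$, while $t$ increases by at most $2r_1$. The inequality \eqref{bend} is strict, so we can smooth $\gamma$ at the junctions.

Continue the hypersurface by the tube of constant $r$ about the rest of $D$. This tube has $\Lambda_k\geq r^{-1}-O(1)>1$ if $r_1$ is small. The resulting domain is $Y$ with a handle attached along $D$. The isotopy is given by the uniqueness of tubular neighbourhoods.
\end{proof}

\subsection{Complete immersions}
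We use the holonomic approximation theorem \cite[Theorem 3.1.1]{EM} in the following form. Let $Z$ be a subpolyhedron of positive codimension in a Riemannian manifold $\hat X$, and let $\Theta$ be a $1$-form on $\hat X$ with values in $\R^m$. Then there are a diffeomorphism $\Phi$ of $\hat X$ and a smooth map $f$ from a neighbourhood of $\Phi(Z)$ to $\R^m$ with $\|df-\Theta\|<1$.

\begin{proof}[Proof of Theorem \ref{B}]
An immersed domain is parallelizable, so necessity follows from Theorem \ref{A}.

Conversely, let $X=X_{k-1}\supset\dots\supset X_0$ be a connected, parallelizable, locally finite $(k-1)$-handlebody. Add an open outer collar to obtain $\hat X$, and give $\hat X$ a complete metric $\hat g$. Let $\Theta$ be twice an orthonormal coframe, and let $Z$ be the $(m-1)$-skeleton of a smooth triangulation. We obtain a neighbourhood $U$ of $\Phi(Z)$ and an immersion $f:U\to\R^m$ whose induced metric is at least $\hat g$.

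We move $X$ into $U$ by a diffeomorphism of $\hat X$. The barycentres of the $m$-simplices form a discrete closed set. For $j=0,\dots,k-1$ in turn, push the finitely many of these points which lie in each $j$-handle out of $X_j$, by an isotopy supported near that handle and away from $X_{j-1}$. Applying the inverse diffeomorphism to $X$, we may assume that $X$ contains no barycentre. A radial expansion in each simplex, followed by $\Phi$, then carries $X$ into $U$.

Give $U$ the flat metric induced by $f$. For $j=0,\dots,k-1$ in turn, apply Lemma \ref{thin} to all the $j$-handles at once, with disjoint supports which are locally finite in $\hat X$. Each time, replace $X$ by its image under the isotopy. In the end $X\subset U$ has $\Lambda_k>1$, and it is still closed in $\hat X$. Its flat metric dominates $\hat g$, so it is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{two}]
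A locally finite $1$-handlebody is homotopy equivalent to a graph, so it is parallelizable if and only if it is orientable. For $n\geq2$ this holds if and only if its boundary is orientable. The first assertion is thus the case $k=2$ of Theorem \ref{B}.

Suppose that $M$ is contractible. Then $M$ is simply connected and has one end, so the graph is a tree with one end. Such a tree is exhausted by finite subtrees, each joined to its complement by a single edge. Hence $M$ is an increasing union of smooth closed discs, each in the interior of the next. By the disc theorem \cite{Pa}, $M$ is diffeomorphic to $\R^n$.
\end{proof}

\section*{Appendix A: Proofs of Lemma \ref{glue} and Lemma \ref{smooth}}

\begin{proof}[Proof of Lemma \ref{glue}]
The bounds $g\leq u\leq g+B$ are clear. Fix $x\in G$ and take $i_0$ as in (b). Let $U$ be a ball about $x$, of radius at most $r$, on which $u_{i_0}\leq g+2B$. By (c), any $u_i$ which is at most $u_{i_0}$ somewhere in $U$ is defined on all of $U$. So on $U$, the function $u-M|x|^2/2$ is a finite-valued infimum of concave functions. It is therefore concave, and in particular continuous.

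By Lindel\"of's theorem, $u|_U$ is the infimum of countably many of the $u_i$. Thus it is a decreasing limit of finite minima. Each of these satisfies $\tr_PD^2\leq\eps$ in the sense of distributions, and so does the limit.
\end{proof}

\begin{proof}[Proof of Lemma \ref{smooth}]
Choose a locally finite family of balls $U_i$, each relatively compact in a flat chart, and smaller closed balls $U_i'\subset U_i$ whose interiors cover $G$. Let $0\leq\beta_i\leq1$ be smooth, compactly supported in $U_i$, and equal to $1$ on $U_i'$. Choose $0<\eta_i<1$ with $k\eta_i|D^2\beta_i|\leq1/2$. Let $u_i$ be a mollification of $u$ with $|u_i-u|\leq\eta_i/4$ on $U_i$, and put
\[w_i=u_i+\eta_i\big(\tfrac12-\beta_i\big).\]
Then $\T w_i\leq-1/2$. Moreover $w_i\geq u+\eta_i/4$ near $\p U_i$, and $w_i\leq u-\eta_i/4$ on $U_i'$.

Let $\tilde u(x)$ be the average of $\min\{w_i(x)+\tau_i\mid x\in U_i\}$ over independent variables $\tau_i$, where $\tau_i$ has a smooth probability density supported in $[-\eta_i/8,\eta_i/8]$. Near $\p U_i$, the index $i$ never attains the minimum. So locally $\tilde u=\mu(w_{i_1},\dots,w_{i_l})$, where $\mu$ is smooth, concave and non-decreasing in each variable, and $\sum_a\p_a\mu=1$. Therefore $D^2\tilde u\leq\sum_a\p_a\mu\,D^2w_{i_a}$, which gives $\T\tilde u\leq-1/2$. The bound $|\tilde u-u|\leq1$ holds by construction.
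\end{proof}

\end{document}
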